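\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\newcommand{\conv}{\operatorname{conv}}
\newcommand{\reach}{\rightsquigarrow}

\title{On Pareto Optimal Sponsored Search Auctions with Budgets:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\thispagestyle{empty}

\begin{abstract}
A search engine sells advertisement slots of different click-through rates over many rounds. Each bidder has a private value per click, a public budget for all rounds together, and a limit on the number of his slots in one round. Colini-Baldeschi, Henzinger, Leonardi, and Starnberger showed that truthfulness and Pareto optimality are compatible in this setting. Their proof uses cycle decompositions and a rounding algorithm. Later proofs use polymatroids and a structure theorem for tight sets.

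We give short proofs, using none of these tools, of two results:
(1)~For arbitrary click-through rates there is a mechanism that is incentive compatible, individually rational, and Pareto optimal in expectation, and all of whose realized outcomes are Pareto optimal.
(2)~If the slots are identical and each bidder is interested in a public subset of the rounds, there is a deterministic mechanism that is incentive compatible, individually rational, and Pareto optimal.
Both auctions shrink a set of candidate outcomes to a single point, and one system of supporting prices certifies Pareto optimality.
\end{abstract}

\newpage
\setcounter{page}{1}

\section{Introduction}

In a \emph{sponsored search} auction every result page, or \emph{round}, offers several slots, which differ in their click-through rate (CTR). A bidder cares about the total number of clicks that he receives. His budget bounds his total payment, so the rounds cannot be sold independently.

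With budgets, a truthful auction cannot in general maximize social welfare, and the usual goal is Pareto optimality. Dobzinski, Lavi, and Nisan~\cite{DLN} reached this goal for identical items and public budgets by adapting the clinching auction of Ausubel~\cite{Aus}. They also proved that no deterministic auction reaches it if budgets are private. The main theorem of Colini-Baldeschi, Henzinger, Leonardi, and Starnberger~\cite{CHLS} extends the positive result to multiple rounds and slots with different CTRs, by a randomized auction. Their second result is a deterministic auction for identical slots and bidders who want only some of the rounds.

We reprove the existence of both auctions from first principles. The main theorem is Theorem~\ref{thm:main} below, and its entire proof consists of one criterion for Pareto optimality, two lemmas about the auction, and a convexity argument. The second result is Theorem~\ref{thm:comb}. The impossibility result of~\cite{CHLS} for diminishing marginal valuations is not treated here.

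\medskip\noindent
{\bf Technical contributions.} The simplification has three sources.

(1) We give each bidder a personal price, namely the lowest valuation of a bidder from whom he could obtain clicks by a chain of swaps. This is essentially the quantity $\tilde v_i$ of~\cite{CHLS}. The point is that the assignment is \emph{sorted} by these prices, and hence maximizes the price-weighted number of clicks. Pareto optimality then follows as in the first welfare theorem. This replaces the cycle decomposition and the inductions in~\cite[Appendix~A]{CHLS}, and it covers the ex-ante, ex-post, and combinatorial claims at once.

(2) The auction works on the convex hull of the click vectors of integral assignments, so its output is already a lottery and needs no rounding. In each step one bidder buys what he is guaranteed to get, and then his own coordinate is capped. Feasibility is immediate because a minimizer of that coordinate survives the cap. We never need a formula for the amount bought, or any information about what the other bidders could clinch.

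(3) In the combinatorial case the candidates form a finite set. To rule out a trade we look at the single step in which its result was deleted. This replaces the ordering of trading paths and the recombination of matchings in~\cite{FLSS,CHLS}.

Several ingredients come from earlier work. Selling a bidder the minimum that he must receive is the rule of the procedure \textsc{Sell} in~\cite{CHLS}. Raising prices one bidder at a time appears in~\cite{BCMX,CHLS,GMP15}. Lemma~\ref{lem:notrade} is a shortened form of the idea behind~\cite[Theorem~3]{CHLS}, that a profitable trade would have improved an earlier minimization. The price jumps and the priority of exiting bidders in Section~\ref{sec:comb} follow~\cite{FLSS,CHLS,HS}. Summing one price inequality per bidder is classical, and was applied to clinching auctions in~\cite{GMP14}.

\medskip\noindent
{\bf Further related work.}
The simplest earlier proof that we know is the polyhedral clinching auction of Goel, Mirrokni, and Paes Leme~\cite{GMP15}. They show that the feasible click vectors form a polymatroid, describe the remaining supply by a second submodular function, derive a formula for the clinched amounts, characterize Pareto optimality by tight sets, and prove that the auction produces a suitable chain of such sets. They later extended the analysis to concave payment constraints~\cite{GMP14}, and Hirai and Sato~\cite{HS} proved a tight sets lemma for indivisible goods. These results hold for all polymatroids, whereas we treat sponsored search only. In return we need neither submodularity nor an analysis of the order in which demands vanish. D\"utting, Henzinger, and Starnberger~\cite{DHS} showed that randomization is unavoidable for indivisible slots with different CTRs.

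\medskip
Section~\ref{sec:def} fixes the model. Section~\ref{sec:div} contains the criterion and the auction for divisible slots, and Section~\ref{sec:rand} deduces the main theorem. Section~\ref{sec:comb} treats the combinatorial case. The appendix proves an extension to arbitrary real valuations that is not needed for the results of~\cite{CHLS}.

\section{Problem statement and notation}
\label{sec:def}

There are bidders $I=\{1,\dots,n\}$ and a finite set $R$ of rounds. Each round has $m$ slots with qualities $\alpha_1\ge\dots\ge\alpha_m\ge0$. We append dummy slots with $\alpha_j=0$ for $j>m$. Bidder $i$ has a private valuation $v_i\ge0$. His budget $b_i\ge0$, his demand constraint $\kappa_i\in\mathbb N_+$, and his set of interest $S_i\subseteq R$ are public. (The main theorem of~\cite{CHLS} has $S_i=R$.) We put $I_r=\{i\mid r\in S_i\}$ and $\kappa(T)=\sum_{i\in T}\kappa_i$, and denote the unit vectors of $\mathbb R^n$ by $e_i$.

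\smallskip\noindent
{\bf The divisible case.} An \emph{assignment} $X$ gives bidder $i$ a fraction $x_{i,j,r}\ge0$ of slot $j$ in round $r$, subject to
\[
\textstyle\sum_i x_{i,j,r}\le1,\qquad \sum_j x_{i,j,r}\le\kappa_i,\qquad x_{i,j,r}=0\ \text{ if } r\notin S_i .
\]
The \emph{capacity} of bidder $i$ is $c_i(X)=\sum_{j,r}\alpha_jx_{i,j,r}$. The normalizing factor $1/|R|$ of~\cite{CHLS} is absorbed into the qualities. An \emph{allocation} is a pair $(X,p)$ with payments $p_i\le b_i$.

\smallskip\noindent
{\bf The indivisible case.} Here $X$ must be integral. An integral assignment is \emph{full} if, in every round $r$, each $i\in I_r$ holds exactly $\kappa_i$ of the first $\kappa(I_r)$ slots. A full assignment sells all $m$ real slots of a round whenever the demand constraints permit this. Let
\[
Y_0=\{c(X)\mid X\text{ is a full assignment}\},\qquad Y=\conv Y_0 .
\]
The set $Y_0$ is finite and nonempty. Exchanging two slots between two bidders within a round keeps an assignment full.

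\smallskip\noindent
{\bf Properties of the auctions.} Bidder $i$ has utility $v_ic_i(X)-p_i$, and the auctioneer has utility $\sum_ip_i$. An auction is \emph{incentive compatible} if bidding $v_i$ is a dominant strategy, and \emph{individually rational} if truthful bidders and the auctioneer have nonnegative utility. An allocation is \emph{Pareto superior} to another if no participant, including the auctioneer, is worse off and at least one is better off. An allocation is \emph{Pareto optimal} if none is Pareto superior to it. The competing allocation may leave slots unsold and may use negative payments. For a randomized auction, \emph{in expectation} means that expected utilities are used and that the competitors are lotteries over allocations.

\section{Deterministic clinching auction for divisible slots}
\label{sec:div}

\subsection{A criterion for Pareto optimality}

Let $L$ be a nonempty set of full assignments. Write $w\to u$ if, in some round of some assignment in $L$, bidder $w$ holds a slot of strictly higher quality than one of the slots of bidder $u$. Let $\reach$ be the reflexive and transitive closure of $\to$.

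\begin{thm}\label{thm:crit}
Let $(X,p)$ and $(X',p')$ be allocations with $X\in\conv L$, and put $\Delta=c(X')-c(X)$. Suppose that
\begin{equation}\label{eq:crit}
b_u-p_u<v_w\Delta_u\qquad\text{whenever } w\reach u,\ v_w<v_u,\text{ and }\Delta_u>0 .
\end{equation}
Then $(X',p')$ is not Pareto superior to $(X,p)$.
\end{thm}

\begin{proof}
Define the prices $\lambda_u=\min\{v_w\mid w\reach u\}$. Then $0\le\lambda_u\le v_u$, and $w\to u$ implies $\lambda_w\ge\lambda_u$.

Fix $t\ge0$ and a round $r$, and let $T=\{i\in I_r\mid\lambda_i>t\}$. In an assignment of $L$, no bidder outside $T$ holds a better slot in this round than a bidder in $T$. So every assignment of $L$, and hence $X$, gives $T$ the capacity $\alpha_1+\dots+\alpha_{\kappa(T)}$ in this round. No assignment gives more, since $T$ can hold at most $\kappa(T)$ slots in total. Summing over the rounds and integrating over $t$ yields
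\[
\sum_i\lambda_i\Delta_i=\int_0^\infty\sum_{i:\lambda_i>t}\Delta_i\,dt\le0 .
\]

Suppose that no bidder is worse off in $(X',p')$, that is, $p'_i-p_i\le v_i\Delta_i$ for all $i$. We claim that $p'_i-p_i\le\lambda_i\Delta_i$, with strict inequality if $i$ is better off. If $\Delta_i\le0$ or $\lambda_i=v_i$, this holds because $v_i\Delta_i\le\lambda_i\Delta_i$. Otherwise $\lambda_i=v_w<v_i$ for some $w\reach i$, and~\eqref{eq:crit} gives $p'_i-p_i\le b_i-p_i<\lambda_i\Delta_i$. Summing over $i$ shows that the auctioneer does not gain, and that he loses if some bidder gains.
\end{proof}

\subsection{The auction for the divisible case}

Fix a public price increment $z>0$. We call the valuations \emph{separated} if they are positive and any two of them are equal or differ by at least $z$. This includes the assumption of~\cite{CHLS}, both in its basic form (positive integers, $z=1$) and in the general form of their footnote.

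Algorithm~\ref{alg:div} maintains a set $Q$ of candidate capacity vectors. At each price, every remaining bidder has a \emph{turn}. He first buys the capacity that all candidates give him. Then we discard the candidates that he would not, or could not, pay for at the next price.

\begin{algorithm}[ht]
\caption{Clinching auction on the polytope $Y$.}
\label{alg:div}
\begin{algorithmic}[1]
\State $Q\gets Y$;\quad $c\gets0$;\quad $p\gets0$
\For{$\pi=0,z,2z,\dots$ up to $\max_iv_i$}
  \For{$i=1,\dots,n$ with $\pi\le v_i$}
    \State $s\gets\min_{y\in Q}y_i-c_i$;\quad $c_i\gets c_i+s$;\quad $p_i\gets p_i+\pi s$
    \State $d\gets(b_i-p_i)/(\pi+z)$ if $\pi+z\le v_i$, and $d\gets0$ otherwise
    \State $Q\gets\{y\in Q\mid y_i\le c_i+d\}$
  \EndFor
\EndFor
\State \textbf{return} $(c,p)$
\end{algorithmic}
\end{algorithm}

\begin{lem}\label{lem:basic}
Algorithm~\ref{alg:div} ends with $Q=\{c\}$, so $c\in Y$, and with $0\le p\le b$. It is incentive compatible and individually rational.
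\end{lem}

\begin{proof}
We show by induction that $Q$ is a nonempty polytope, that $y\ge c$ for all $y\in Q$, and that $0\le p\le b$. In a turn of bidder $i$ we have $s\ge0$. Either $\pi=0$, or the cap from his previous turn gives $s\le(b_i-p_i)/\pi$ before the purchase. So he stays within his budget, $d\ge0$, and the minimizer in line~4 survives line~6. The last turn of every bidder has $d=0$, so finally $Q=\{c\}$.

Fix the bids of all bidders but $i$. The bid of $i$ only determines which turn is his last, and it affects that turn only after his purchase. So the amount $s_\pi\ge0$ that he buys at price $\pi$ is the same for all bids that are at least $\pi$. A bid $a$ earns him $\sum_{\pi\le a}(v_i-\pi)s_\pi$, which is maximal and nonnegative for $a=v_i$.
\end{proof}

Let $(c,p)$ be the output. Call $g\in\mathbb R^n$ a \emph{feasible direction} if $c+\varepsilon g\in Y$ for some $\varepsilon>0$. As $Y$ is convex, every smaller $\varepsilon$ then works too, and sums of feasible directions are feasible.

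\begin{lem}\label{lem:notrade}
If $v_w+z\le v_u$ and $e_u-e_w$ is a feasible direction, then $p_u=b_u$.
\end{lem}

\begin{proof}
Suppose that $p_u<b_u$. Choose $\varepsilon>0$ with $y=c+\varepsilon(e_u-e_w)\in Y$ and $v_u\varepsilon\le b_u-p_u$. We show that $y$ is still in $Q$ at the start of the last turn of $w$. This is a contradiction, because that turn sets $c_w$ to its final value, which is then at most $y_w=c_w-\varepsilon$.

The vector $c$ satisfies all caps, so $y$ satisfies all caps on bidders other than $u$. Consider a turn of $u$ before the last turn of $w$. Its price $\pi$ is at most $v_w$, so $\pi+z\le v_u$. Let $c^\circ_u$ and $p^\circ_u$ be his capacity and payment after this turn. All his later purchases cost at least $\pi+z$ per unit. Therefore
\[
(\pi+z)(y_u-c^\circ_u)=(\pi+z)(c_u-c^\circ_u)+(\pi+z)\varepsilon\le(p_u-p^\circ_u)+(b_u-p_u)=b_u-p^\circ_u ,
\]
and $y$ satisfies the cap of this turn as well.
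\end{proof}

Since $c\in Y$, we can write $c=\sum_{X\in L}\mu_X\,c(X)$, where $L$ is a set of full assignments and the weights $\mu_X$ are positive and sum to one. The auction for divisible slots outputs the assignment $\bar X=\sum_{X\in L}\mu_XX$ and the payments $p$. It is incentive compatible and individually rational by Lemma~\ref{lem:basic}. The next theorem shows that it is Pareto optimal.

\begin{thm}\label{thm:div}
If the valuations are separated, then $(X,p)$ is Pareto optimal in the divisible case for every $X\in\conv L$.
\end{thm}

\begin{proof}
Let $w\to u$. Exchanging the two slots that witness this gives another full assignment. Using it in place of the original one in the convex combination changes $c$ by a positive multiple of $e_u-e_w$. So $e_u-e_w$ is a feasible direction. By summing along a chain, the same holds whenever $w\reach u$. If in addition $v_w<v_u$, then $p_u=b_u$ by Lemma~\ref{lem:notrade}. As $v_w>0$, condition~\eqref{eq:crit} holds for every competing allocation, and Theorem~\ref{thm:crit} applies.
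\end{proof}

\section{Randomized auction for indivisible slots}
\label{sec:rand}

The randomized auction runs Algorithm~\ref{alg:div}, charges $p$, and outputs $X\in L$ with probability $\mu_X$.

\begin{thm}[Main theorem]\label{thm:main}
The randomized auction outputs a full assignment and payments $0\le p\le b$. It is incentive compatible in expectation and individually rational in expectation. For separated valuations it is Pareto optimal in expectation, and every realized outcome is Pareto optimal.
\end{thm}

\begin{proof}
The expected capacity vector is $c$, so the first two sentences follow from Lemma~\ref{lem:basic}. The mean of a lottery over allocations is an allocation of the divisible case whose utilities are the expected utilities of the lottery. Hence Theorem~\ref{thm:div} for $\bar X$ gives Pareto optimality in expectation. The same theorem for each $X\in L$ gives Pareto optimality of each realized outcome.
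\end{proof}

The proof is now complete, and we add a remark on implementation. Split bidder $i$ into $\kappa_i$ copies, so that a full assignment becomes one permutation matrix per round. By the Birkhoff--von Neumann theorem, the convex hull of the permutation matrices is the set of doubly stochastic matrices. So line~4 is a linear program of polynomial size in $|R|$ and $\kappa(I)$. It is solved at most $n(1+\max_iv_i/z)$ times, and Birkhoff decompositions of a final solution provide the lottery.

If only existence is required, the increment $z$ can be removed by a compactness argument, which we give in the appendix.

\begin{thm}\label{thm:real}
There is a randomized auction that has all the properties in Theorem~\ref{thm:main} for all positive real valuations.
\end{thm}

\section{The combinatorial case with identical slots}
\label{sec:comb}

Now let $\alpha_1=\dots=\alpha_m=1$, so that capacities count real slots and $Y_0\subseteq\mathbb Z^n$. Valuations and budgets are arbitrary nonnegative reals. The setting of~\cite{CHLS} is the case $\kappa_i=1$.

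Algorithm~\ref{alg:comb} maintains a set $Q\subseteq Y_0$. At all times we write $c_i=\min_{y\in Q}y_i$ and $h_i=\max_{y\in Q}y_i$. Bidder $i$ is \emph{undecided} if $c_i<h_i$. An undecided bidder has two \emph{limits}: the value limit $v_i$ and the budget limit $(b_i-p_i)/(h_i-c_i)$. We order the limits by size. Ties are broken in favor of value limits, and then by the index of the bidder.

\begin{algorithm}[ht]
\caption{Clinching auction on the finite set $Y_0$.}
\label{alg:comb}
\begin{algorithmic}[1]
\State $Q\gets Y_0$;\quad $p\gets0$
\While{$|Q|>1$}
  \State select the first limit in the order; let $\pi$ be its size and $i$ its bidder
  \State $Q\gets\{y\in Q\mid y_i\le c_i\}$ for a value limit, and $Q\gets\{y\in Q\mid y_i\le h_i-1\}$ otherwise
  \State charge every bidder $k$ the price $\pi$ for each unit by which $c_k$ grew in line~4
\EndWhile
\State \textbf{return} $p$ and a full assignment $X$ with $Q=\{c(X)\}$
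\end{algorithmic}
\end{algorithm}

Every step lowers $h_i$ and keeps the minimizers of $y_i$, so the auction ends with a single vector after at most $|R|\,\kappa(I)$ steps. The set $Q$ need not be listed. It is described by integral upper bounds on the coordinates, so $c_i$ and $h_i$ can be found by minimum cost flow computations.

\begin{lem}\label{lem:combbasic}
In Algorithm~\ref{alg:comb} the price never decreases, and $0\le p\le b$. The auction is incentive compatible and individually rational.
\end{lem}

\begin{proof}
Consider a step with price $\pi$ that starts with $p\le b$, so that $\pi\ge0$. Every undecided bidder $k$ has $\pi\le v_k$ and $\pi(h_k-c_k)\le b_k-p_k$. If he buys $s$ units, then $0\le s\le h_k-c_k$, and his remaining budget is at least $\pi(h_k-c_k-s)\ge0$. His new gap between $h_k$ and $c_k$ is at most $h_k-c_k-s$. So all limits are still at least $\pi$ after the step. Decided bidders buy nothing and stay decided. This proves the first sentence, and also individual rationality, since nobody buys above his bid.

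Compare the runs for two bids $a<a'$ of bidder $i$. Raising a limit that is not selected does not change the selection. So the runs agree until the step, if any, in which the value limit $a$ of bidder $i$ is selected. From this step on he buys nothing with bid $a$, and with bid $a'$ he buys only at prices in $[a,a']$. These additional purchases do not help him if $v_i=a$, and do not hurt him if $v_i=a'$.
\end{proof}

\begin{lem}\label{lem:combtrade}
Let $c^*$ and $p^*$ be the final capacities and payments. If $v_w<v_u$ and $y=c^*+e_u-e_w$ lies in $Y_0$, then $b_u-p^*_u<v_w$.
\end{lem}

\begin{proof}
Consider the step that deletes $y$. Let $\pi$ be its price, and let $c,h,p$ refer to its start. Both $y$ and $c^*$ are in $Q$ at that time, so $w$ is undecided and $\pi\le v_w<v_u$. The new cap is violated by $y$ but not by $c^*$, so it is a cap on $u$. As $\pi<v_u$, the selected limit is the budget limit of $u$. Hence $h_u=c^*_u+1$, and $\pi<v_w$ by the tie-breaking rule. Thus $b_u-p_u=\pi(c^*_u-c_u+1)$. From this step on, $u$ buys $c^*_u-c_u$ units at prices of at least $\pi$, which leaves him at most $\pi<v_w$.
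\end{proof}

\begin{thm}\label{thm:comb}
Algorithm~\ref{alg:comb} is a deterministic, incentive compatible, individually rational, and Pareto optimal auction for indivisible identical slots.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:combbasic} only Pareto optimality remains. We apply Theorem~\ref{thm:crit} with $L=\{X\}$. Let $w\reach u$ with $v_w<v_u$, and take a chain $w\to\dots\to u$ of distinct bidders. Each link is witnessed by a real slot of its first bidder and a dummy slot of its second bidder in the same round. Each bidder contributes at most one real slot and one dummy slot, so these pairs are disjoint. Exchanging all of them gives a full assignment with capacities $c^*+e_u-e_w$. By Lemma~\ref{lem:combtrade}, $b_u-p^*_u<v_w$. For an integral competitor, $\Delta_u>0$ means $\Delta_u\ge1$, so~\eqref{eq:crit} holds.
\end{proof}

\appendix
\section{Proof of Theorem~\ref{thm:real}}

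Let $M_k$ be the map from positive bid vectors to outputs $(c,p)$ that Algorithm~\ref{alg:div} defines for $z=1/k$. All these maps take values in the compact set $Y\times\prod_i[0,b_i]$. By Tychonoff's theorem, the sequence $(M_k)$ has a cluster point $M$ in the topology of pointwise convergence. Every closed condition that holds for all sufficiently large $k$ also holds for $M$. In particular, $M$ satisfies each of the weak inequalities that express incentive compatibility and individual rationality.

Fix a bid vector $v$ and bidders with $v_w<v_u$. By Lemma~\ref{lem:notrade}, for large $k$ the output $(c,p)=M_k(v)$ satisfies the following condition: $p_u=b_u$, or $e_u-e_w$ is not a feasible direction at $c$. This condition is closed. Indeed, describe $Y$ by finitely many inequalities $\langle a_\ell,y\rangle\le\beta_\ell$. A direction $g$ is infeasible at $c\in Y$ exactly if $c$ lies on one of the hyperplanes $\langle a_\ell,y\rangle=\beta_\ell$ with $\langle a_\ell,g\rangle>0$. Hence $M(v)$ satisfies the conclusion of Lemma~\ref{lem:notrade} whenever $v_w<v_u$. This was the only use of the gap $z$ in Theorems~\ref{thm:div} and~\ref{thm:main}, so their proofs apply to $M$. \qed

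\end{document}
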